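\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{re}{Remark}
\newtheorem{df}{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Ls}{\mathbb L^*}

\begin{document}

\begin{center}
{\large\bf INTERMEDIATE EFFICIENCY\\
OF WEIGHTED TWO-SAMPLE STATISTICS\\[2pt]
FOR ARBITRARY GRIDS AND RATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract.}
Inglot, Ledwina and \'Cmiel (2019) showed that a weighted rank test for
stochastic dominance has intermediate efficiency $e_0\ge1$ with respect to the
Kolmogorov-Smirnov test, provided that the statistic is strongly trimmed and the
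alternatives converge at a suitable rate. We remove both restrictions. In general
the efficiency equals $e_0\min\{1-h,r\}$, with two explicit terms $h$ and $r$.
For regular grids this gives a necessary and sufficient condition for the value
$e_0$. For the untrimmed statistics used in practice, including Canner's, the
efficiency outside an iterated logarithm zone is $\kappa e_0$, where
$\kappa=2\eta(1-\eta)\log\{(1-\eta)/\eta\}/(1-2\eta)$ and $\eta$ is the limiting
fraction of the first sample. Thus, for unbalanced samples, these tests can be
less efficient than the classical one. We also prove that no test of
Kolmogorov-Smirnov type has efficiency above $e_0$, and we give a test without
tuning parameters which attains $e_0$ for every $\eta$ and every rate.

\medskip
\noindent{\bf Mathematics Subject Classification.} 62G10, 62G20, 60F10.

\medskip
\noindent{\it Key words and phrases.} Anderson-Darling weight, Berk-Jones
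statistic, Canner's test, hypergeometric distribution, Kallenberg efficiency,
moderate deviations, stochastic dominance, unbalanced samples.
\end{quotation}

\section{Introduction}

The intermediate efficiency of Kallenberg (1983) compares the sample sizes which
two tests need to reach the same non-degenerate power, when the level tends to 0
and the alternative approaches the null hypothesis more slowly than $N^{-1/2}$.
It is well suited to supremum-type statistics, whose Pitman efficiency depends on
the level and the power.

Inglot et al.\ (2019) developed a pathwise variant of this notion. They used it
to compare the one-sided Kolmogorov-Smirnov statistic $\V_N$ with the maximum
$\T_N$ of the standardized two-sample rank process over a grid of $\Delta(N)$
points. Their main result on these tests is Theorem 6 (we use the numbering of
the arXiv version). It says that, under contamination alternatives of size
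$\theta_N$, the efficiency is an explicit number $e_0\ge1$, recalled in
(\ref{e0}) below. The grid has to lie in $[1/(\Delta(N)+1),1-1/(\Delta(N)+1)]$,
and it is assumed that
\begin{equation}\label{old}
\theta_N^{1-\nu}\Delta(N)\to0,\qquad N\theta_N^2/\log^2N\to\infty,\qquad
\theta_N(\eta_N-\eta)\sqrt N=O(1)
\end{equation}
for some $\nu\in(0,1)$. Here $\eta_N\to\eta$ is the fraction of the first sample.

These conditions force $\Delta(N)=o(\sqrt N)$. They exclude the original
statistic $\T_N^\star$ of Ledwina and Wy{\l}upek (2012), for which
$\Delta(N)\asymp N$. The recent survey by Ledwina (2026) points out that the
theory covers smaller grids than those used in applications, and that the
untrimmed statistic of Canner (1975) has not been studied in comparable detail.
Finner and Gontscharuk (2018) describe the null behavior of such statistics in
terms of local levels. The closest efficiency results concern one sample.
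\'Cmiel et al.\ (2020) obtain the analogue of $e_0$ under trimming at
$\varepsilon_N$ if $\theta_N^2=o(\varepsilon_N)$,
$N\theta_N^2/\log\log N\to\infty$ and $\liminf N\varepsilon_N/\log^2N>0$. For a
class of alternatives they also show that the untrimmed one-sample statistic has
efficiency 0.

Here we treat all grids with vanishing mesh and all rates $\theta_N\to0$ with
$N\theta_N^2\to\infty$. The main result, Theorem \ref{main}, shows that
efficiency can be lost in two ways, and it measures both losses. The first is
caused by the number of scales in the grid and matters only if
$N\theta_N^2=O(\log\log N)$. The second is caused by grid points at distance of
order $\theta_N^2$ from one particular end of $(0,1)$ and matters only if
$\eta\ne1/2$. In particular, if $N\theta_N^2/\log\log N\to\infty$, then the
efficiency of $\T_N^\star$ is $\kappa e_0$, where
\begin{equation}\label{kappa}
\kappa=\kappa(\eta)=\frac{2\eta(1-\eta)}{1-2\eta}\log\frac{1-\eta}{\eta},
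\qquad \kappa(1/2)=1 .
\end{equation}
For unbalanced samples this is neither $e_0$ nor the one-sample value 0. Theorem
\ref{general} extends this formula beyond contamination alternatives and to
two-sided tests. Theorem \ref{opt} shows that $e_0$ is the largest efficiency
available to tests of Kolmogorov-Smirnov type, and that one fixed test attains it
at all rates. No choice of the grid in $\T_N$ has this property.

Several ingredients are known from other settings. The constant $\kappa$ comes
from the optimal sub-Gaussian bound for a Bernoulli variable; see Hoeffding
(1963) and Kearns and Saul (1998). Kabluchko and Wang (2014) found that short
stretches of an asymmetric Bernoulli walk determine its largest standardized
increment, which is the mechanism behind our second loss. The first loss is an
effect of the kind discovered by Darling and Erd\H{o}s (1956). The inefficiency
of tail-dominated tests under contiguous alternatives goes back to Lockhart
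(1991). Borovkov and Sycheva (1968) proved an optimality property of the
Anderson-Darling weight on a fixed compact subinterval. Our optimal statistic is
a two-sample rank analogue of the correction by D\"umbgen and Wellner (2023) of
the statistic of Berk and Jones (1979).

Section 2 recalls the notion of efficiency and reduces its computation to the
asymptotics of the level. Section 3 contains the results on two-sample tests, and
Section 4 illustrates them numerically. The proofs are in Appendices A--G.

\section{Intermediate efficiency. Reduction to the asymptotics of the level}

\subsection{Notation and definitions}

There are two independent samples of sizes $m=m(N)$ and $n=n(N)$, with $m+n=N$
and $\eta_N=m/N\to\eta\in(0,1)$. Put $\sigma^2=\eta(1-\eta)$. For a sequence of
alternatives $\{P_N\times Q_N\}$ and a total sample size $M$, write
$\Pi_N^M=P_N^{m(M)}\times Q_N^{n(M)}$. A test at level $\alpha$ rejects when its
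statistic exceeds the critical value. This is the least $u$ such that the
statistic exceeds $u$ with probability at most $\alpha$ under every null
distribution. We write $x_N\sim y_N$ if $x_N/y_N\to1$.

Given a test, let $\Ls$ be the set of sequences $\alpha_N\to0$ with
$\log\alpha_N=o(N)$ for which its power at level $\alpha_N$ under $\Pi_N^N$ is
eventually bounded away from 0 and 1. Let $\U=\{\U_M\}$ be a benchmark statistic.
For $\{\alpha_N\}\in\Ls$, let $M(N)$ be the least integer such that, for all
$M\ge M(N)$, the test based on $\U_M$ has at least that power at level $\alpha_N$
under $\Pi_N^M$.

\begin{df}[Inglot et al., 2019]
If $\Ls$ is nonempty and $M(N)/N$ has the same limit for all
$\{\alpha_N\}\in\Ls$, then this limit is the intermediate efficiency of the given
test with respect to $\U$.
\end{df}

\subsection{Regularity assumptions on the benchmark}

\noindent(I.1) There is $c_\U>0$ such that
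$-x^{-2}\log\sup\Pr(\U_M>x)\to c_\U$ when $x\to\infty$ and $x/\sqrt M\to0$. The
supremum is over the null hypothesis.

\medskip
\noindent(I.2$'$) There are $\beta_N>0$ and $R_N\to\infty$ such that
$\U_{M_N}/(\sigma\beta_N\sqrt{M_N})\to1$ in $\Pi_N^{M_N}$-probability whenever
$\liminf M_N/R_N>0$.

\subsection{Computation of the efficiency}

\begin{thm}\label{reduction}
Assume (I.1) and (I.2$'$). Let $\{\alpha_N\}\in\Ls$ and $\log\alpha_N=o(R_N)$.
Then
\[
M(N)=M_N^*+o(M_N^*+R_N),\qquad\text{where}\quad
M_N^*=\frac{\log(1/\alpha_N)}{c_\U\sigma^2\beta_N^2}.
\]
In particular, if $R_N=N$, then $M(N)/N\to e\in[0,\infty]$ if and only if
$M_N^*/N\to e$.
\end{thm}

\begin{re}
Assumption (I.2) of Inglot et al.\ (2019) implies (I.2$'$) with $R_N=N$. Their
Theorem 1 imposes further conditions on the compared statistic, which serve to
evaluate $\lim M_N^*/N$. We need a version without them, because in the
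transition zones below $\T_N$ has no single index of moderate deviations. The
proof is a rearrangement of Steps 2 and 3 of their Appendix A; see also Inglot
(2019).
\end{re}

\section{The intermediate efficiency of weighted two-sample tests}

\subsection{The testing problem and local alternatives}

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ have continuous distribution functions
$F$ and $G$. We test the hypothesis $F\ge G$ against the alternative that
$F(z)<G(z)$ for some $z$. Fix an alternative $(F_1,G_1)$, put
$J_1=\eta F_1+(1-\eta)G_1$, and consider
\begin{equation}\label{path}
(F_N,G_N)=(1-\theta_N)(J_1,J_1)+\theta_N(F_1,G_1),\qquad
\theta_N\to0,\quad N\theta_N^2\to\infty,
\end{equation}
with $\theta_N\in(0,1)$. The function $\bar A=(G_1-F_1)\circ J_1^{-1}$ is
Lipschitz and vanishes at 0 and 1. Hence $A^*(t)=\bar A(t)/\sqrt{t(1-t)}$ extends
continuously to $[0,1]$, with zero end values. Set
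\begin{equation}\label{e0}
a=\max A^*,\qquad b_N=\sigma a\theta_N\sqrt N,\qquad
e_0=\frac{a^2}{4(\max\bar A)^2}\ge1 .
\end{equation}

\subsection{Test statistics}

The benchmark is $\V_N=\sqrt{mn/N}\sup_z\{\hat G_n(z)-\hat F_m(z)\}$, where
$\hat F_m$ and $\hat G_n$ are the empirical distribution functions. By Theorem 2
of Inglot et al.\ (2019), it satisfies (I.1) with $c_\V=2$. Under any sequence of
alternatives, $\V_M=\sqrt{m(M)n(M)/M}\,\sup(G_N-F_N)+O_P(1)$. So (I.2$'$) holds
with $\beta_N=\sup(G_N-F_N)$ and any $R_N$ such that $R_N\beta_N^2\to\infty$.

Put $p=n/N$ and $\sigma_N^2=p(1-p)$. Let $S_k$ be the number of $Y$'s among the
$k$ smallest observations. A \emph{grid} is a set of points
$\pi_1<\dots<\pi_\Delta$ in $[1/(N+1),N/(N+1)]$, depending on $N$, such that
\begin{equation}\label{mesh}
\max_{0\le j\le\Delta}(\pi_{j+1}-\pi_j)\to0,\qquad\text{where}\quad
\pi_0=0,\ \pi_{\Delta+1}=1 .
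\end{equation}
The statistic (3.8) of Inglot et al.\ (2019) can be written as
\begin{equation}\label{T}
\T_N=\max_{1\le j\le\Delta}\frac{S_{k_j}-pk_j}{\sigma_N\sqrt{N\pi_j(1-\pi_j)}},
\qquad k_j=\lceil N\pi_j-1/2\rceil\in\{1,\dots,N-1\}.
\end{equation}
We call a grid \emph{regular} if $\pi_{j+1}-\pi_j\le\min\{\pi_1,1-\pi_\Delta\}$
for $1\le j<\Delta$. We call it \emph{untrimmed} if the maximum in (\ref{mesh})
is $O(1/N)$. The two statistics simulated in that paper have regular grids. For
$\T_N^\star$ the grid consists of the multiples of $2^{-\lfloor\log_2N\rfloor}$
in $(0,1)$, and it is untrimmed. For $\T_N^o$ it consists of the points $j/(N+1)$
with $\lfloor\sqrt N\rfloor<j\le N-\lfloor\sqrt N\rfloor$.

Let $K(x,p)=x\log(x/p)+(1-x)\log\{(1-x)/(1-p)\}$. For $1\le k<N$, call a real
number $s$ \emph{feasible} if $\max\{0,k-m\}\le s\le\min\{k,n\}$. For such $s$
put
\[
\Lambda_k(s)=kK\Bigl(\frac sk,p\Bigr)+(N-k)K\Bigl(\frac{n-s}{N-k},p\Bigr),
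\qquad \tilde\Lambda_k(s)={\rm sgn}(s-pk)\,\Lambda_k(s).
\]
Thus $\Lambda_k(S_k)$ is the log-likelihood ratio of the $2\times2$ table
obtained by cutting the pooled sample after its $k$-th order statistic. Define
\begin{equation}\label{B}
\B_N=\max_{1\le k<N}\Bigl\{\tilde\Lambda_k(S_k)
-2\log\log\frac{eN^2}{4k(N-k)}\Bigr\}.
\end{equation}

We say that a statistic is of \emph{Kolmogorov-Smirnov type} if it equals
$\max_k\psi_{kN}(S_k)$, where $k$ runs over a nonempty subset of
$\{1,\dots,N-1\}$ and the non-random functions $\psi_{kN}$ are strictly
increasing. This class contains $\T_N$, $\B_N$, and all weighted and trimmed
maxima of the rank process. Increasing the $Y$'s cannot increase any $S_k$. Hence
the size of such a test is attained at $F=G$. We denote the corresponding law of
the ranks by $P_0$.

\subsection{Moderate deviations of $\T_N$ and $\B_N$ under $P_0$}

Two features of the grid matter. The first is its number of scales,
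\[
H_N=\#\bigl\{\lfloor\log\{\pi_j/(1-\pi_j)\}\rfloor:\ 1\le j\le\Delta\bigr\}.
\]
We have $H_N\to\infty$ and $H_N\le2\log N+2$. To describe the second, put
\[
g_p(d)=2p(1-p)\frac{K(p+d,p)}{d^2},\quad -p\le d\le1-p,\qquad g_p(0)=1,
\]
and let $g_p(d)=\infty$ for $d>1-p$. Set $q=\min\{\eta,1-\eta\}$. By Lemma
\ref{lg} in Appendix B, $g_q$ is convex and has minimum $g_q(1-2q)=\kappa$. Let
$\epsilon_j=\pi_j$ if $\eta\ge1/2$, and $\epsilon_j=1-\pi_j$ if $\eta<1/2$.
Define
\[
\varepsilon_N=\min_{1\le j\le\Delta}\epsilon_j,\qquad
r_N(x)=\min_{1\le j\le\Delta}g_q\Bigl(\frac{\sigma x}{\sqrt{N\epsilon_j}}\Bigr).
\]
Given $x_N\to\infty$ with $x_N=o(\sqrt N)$, put
\begin{equation}\label{r}
r_-=\inf\liminf_{N\to\infty}r_N(x_N'),\qquad
r_+=\sup\limsup_{N\to\infty}r_N(x_N'),
\end{equation}
where the infimum and the supremum are over all sequences $x_N'\sim x_N$. Some
grid point tends to $1/2$, so $\kappa\le r_-\le r_+\le1$.

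\begin{thm}\label{md}
(a) Consider any grid. Let $x_N\to\infty$, $x_N=o(\sqrt N)$ and
$2x_N^{-2}\log H_N\to h\in[0,\infty]$. Then all limit points of
\[
-\frac2{x_N^2}\log P_0(\T_N>x_N)
\]
lie between $\min\{(1-h)_+,r_-\}$ and $\min\{(1-h)_+,r_+\}$. If $h>1$, then
$P_0(\T_N>x_N)\to1$.

(b) If $y_N\to\infty$ and $y_N=o(N)$, then $-\log P_0(\B_N>y_N)\sim y_N$.
\end{thm}

\subsection{The behavior of $\T_N$ and $\B_N$ under the alternatives (\ref{path})}

From now on $r_\pm$ are computed for $x_N=b_N$. In statements on $\T_N$ which
involve $h$, we assume that the limit
\begin{equation}\label{h}
h=\lim_{N\to\infty}\frac{2\log H_N}{\sigma^2a^2N\theta_N^2}\in[0,\infty]
\end{equation}
exists. This is no real restriction, since all our results and proofs remain
valid along subsequences. For every grid, $h=0$ if
$N\theta_N^2/\log\log N\to\infty$.

\begin{thm}\label{alt}
Under (\ref{path}) the following statements hold.

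(a) If $h\le1$, then $\T_N/b_N\to1$ in probability.

(b) $2\B_N/b_N^2\to1$ in probability.

(c) There is $c>0$ such that, for large $N$, every test of Kolmogorov-Smirnov
type has power in $[c,1-c]$ at some level $\alpha_N\in(0,1)$.
\end{thm}

\subsection{The main result on the efficiency of $\T_N$}

\begin{thm}\label{main}
Consider any grid and any alternatives (\ref{path}).

(a) If $h<1$, then $\Ls$ is nonempty, and for every $\{\alpha_N\}\in\Ls$
\[
e_0\min\{1-h,r_-\}\le\liminf_{N\to\infty}\frac{M(N)}N
\le\limsup_{N\to\infty}\frac{M(N)}N\le e_0\min\{1-h,r_+\}.
\]
In particular, if $r_-=r_+=r$, then the intermediate efficiency of $\T$ with
respect to $\V$ exists and
\begin{equation}\label{eff}
e_{\T\V}=e_0\min\{1-h,\,r\}.
\end{equation}

(b) If $h=1$, then $M(N)/N\to0$ for every $\{\alpha_N\}\in\Ls$.

(c) If $h>1$, then at any levels $\alpha_N$ bounded away from 1 the power of
$\T_N$ is at most $\alpha_N+o(1)$. In particular, $\Ls$ is empty.
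\end{thm}

For $h=1$ we do not decide whether $\Ls$ is empty. The next result evaluates
$r$.

\begin{cor}\label{cor}
(a) The efficiency $e_{\T\V}$ exists and equals $e_0$ if
\begin{equation}\label{iff}
\log H_N=o(N\theta_N^2)\qquad\text{and}\qquad
\bigl[\,\eta=1/2\ \text{ or }\ \theta_N^2=o(\varepsilon_N)\,\bigr].
\end{equation}
For regular grids, condition (\ref{iff}) is also necessary.

(b) If the grid is regular, $h<1$ and $\theta_N^2/\varepsilon_N\to\infty$, then
(\ref{eff}) holds with $r=\kappa$.

(c) Suppose that $h<1$,
$\max_{1\le j<\Delta}(\pi_{j+1}-\pi_j)=o(\varepsilon_N)$ and
$\sigma^2a\theta_N/\sqrt{\varepsilon_N}\to\rho\in(0,\infty)$. Then (\ref{eff})
holds with $r=g_q(\min\{\rho,1-2q\})$.
\end{cor}

\begin{re}
If $\varepsilon_N\ge1/(\Delta+1)$, then (\ref{old}) implies (\ref{iff}). So part
(a) contains the efficiency formula in Theorem 6 of Inglot et al.\ (2019), and no
condition on the speed of $\eta_N\to\eta$ is needed. As an example, take
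$\pi_j=j/(\Delta+1)$, $\Delta=\lfloor N^\gamma\rfloor$ and $\theta_N=N^{-\tau}$,
with $0<\gamma\le1$ and $0<\tau<1/2$. Condition (\ref{old}) requires
$\gamma<\tau$. By Corollary \ref{cor}, the efficiency is $e_0$ for $\gamma<2\tau$
and $\kappa e_0$ for $\gamma>2\tau$. Note also that (\ref{iff}) asks for trimming
on the scale $\theta_N^2$ at one end only, namely the lower end if $\eta>1/2$ and
the upper end if $\eta<1/2$.
\end{re}

\begin{re}
For both $\T_N^\star$ and $\T_N^o$ we have $\log H_N\sim\log\log N$. For
$\T_N^\star$, $\theta_N^2/\varepsilon_N\asymp N\theta_N^2\to\infty$, and so
\[
e_{\T^\star\V}=e_0\min\{1-h,\kappa\}\qquad\text{whenever } h<1 .
\]
For $\T_N^o$ and $h=0$, the efficiency is $e_0$ if $\theta_NN^{1/4}\to0$, and it
is $\kappa e_0$ if $\theta_NN^{1/4}\to\infty$. Part (c) gives the whole
transition between these values.
\end{re}

\subsection{An optimal test of Kolmogorov-Smirnov type}

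Since $H_N\to\infty$, every grid falls under Theorem \ref{main}(c) for some rate
$\theta_N$. The statistic $\B_N$ suffers from neither of the two losses.

\begin{thm}\label{opt}
Consider any $\eta\in(0,1)$ and any alternatives (\ref{path}).

(a) For every sequence of statistics of Kolmogorov-Smirnov type, even one
depending on $(F_1,G_1)$ and $\{\theta_N\}$, and every $\{\alpha_N\}\in\Ls$, we
have $\limsup M(N)/N\le e_0$.

(b) The intermediate efficiency of $\B$ with respect to $\V$ exists and equals
$e_0$.
\end{thm}

\subsection{Untrimmed statistics under general sequences of alternatives}

Now let $(F_N,G_N)$ be arbitrary continuous alternatives. Their shape may change
with $N$, and the deviation may move into the tails. With
$J_N=\eta_NF_N+(1-\eta_N)G_N$, set
\begin{equation}\label{aN}
a_N=\sup_{0<J_N<1}\frac{G_N-F_N}{\sqrt{J_N(1-J_N)}},\qquad
\beta_N=\sup(G_N-F_N).
\end{equation}

\begin{thm}\label{general}
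Let the grid be untrimmed, $a_N\to0$ and $Na_N^2/\log\log N\to\infty$. Then, in
the comparison of $\T$ with $\V$, every $\{\alpha_N\}\in\Ls$ satisfies
\[
\frac{M(N)}N\sim\kappa(\eta)\,\frac{a_N^2}{4\beta_N^2}.
\]
The set $\Ls$ is nonempty if the densities $dG_N/dF_N$ exist and are bounded away
from 0 and $\infty$, uniformly in $N$. Both assertions remain true for testing
$F=G$ against $F\ne G$, with absolute values inserted in $\V_N$, (\ref{T}) and
(\ref{aN}).
\end{thm}

For $\pi_j=j/N$, the two-sided version of (\ref{T}) is the statistic of Canner
(1975).

\section{Numerical illustration}

Formula (\ref{kappa}) gives the following values.
\begin{center}
\begin{tabular}{c|ccccccc}
$\min\{\eta,1-\eta\}$&0.5&0.4&0.3&0.2&0.1&0.05&0.01\\\hline
$\kappa$&1&0.973&0.890&0.739&0.494&0.311&0.093
\end{tabular}
\end{center}

To see where the loss comes from, let $\eta_N=0.9$ and let $N$ be large. If at
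least nine of the ten smallest observations are $Y$'s, then the standardized rank
process reaches about $x=8.43$. The null probability of this event is about
$9.1\cdot10^{-9}\approx e^{-18.5}$, while the Gaussian exponent is $x^2/2=35.6$.
The ratio of the exponents, 0.52, is already close to $\kappa$.

Next take $F_1(z)=z-(1-\eta)z(1-z)$ and $G_1(z)=z+\eta z(1-z)$ on $[0,1]$. Then
$\bar A(t)=t(1-t)$ and $e_0=1$. For $\eta=0.9$ and $h=0$, the test $\T_N^\star$
asymptotically needs about twice as many observations as $\V_N$ or $\B_N$.

These are limiting values, and we have not run simulations. They agree in
direction with the simulations of Inglot et al.\ (2019), in which trimming mostly
helped when the samples were highly unbalanced.

\begin{center}APPENDICES\end{center}

\section*{Appendix A: Proof of Theorem \ref{reduction}}

Fix $\delta\in(0,1)$ and take any integers $M_N\ge\delta R_N$. Then
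$\log\alpha_N=o(M_N)$. So (I.1) applies to
$x^2=(1\pm\delta')\log(1/\alpha_N)/c_\U$ for every $\delta'\in(0,1)$. It shows
that the critical value $u_N$ of $\U_{M_N}$ at level $\alpha_N$ satisfies
\[
u_N\sim\sqrt{\log(1/\alpha_N)/c_\U}=\sigma\beta_N\sqrt{M_N^*}.
\]
By (I.2$'$), $\U_{M_N}/u_N=\sqrt{M_N/M_N^*}\,(1+o_P(1))$. The sequence $\{M_N\}$
is arbitrary, so this holds uniformly over $M\ge\delta R_N$. Among these $M$, the
power of $\U_M$ therefore tends to 1 uniformly over $M\ge(1+\delta)M_N^*$, and to
0 uniformly over $M\le(1-\delta)M_N^*$. The power of the compared test stays away
from 0 and 1. Hence, for large $N$,
\[
(1-\delta)M_N^*-\delta R_N-1\le M(N)\le(1+\delta)M_N^*+\delta R_N+1 .
\]
Letting $\delta\to0$ completes the proof. \hfill$\Box$

\section*{Appendix B: Lemmas on the hypergeometric distribution}

Below, $p\in[q/2,1-q/2]$, which holds for large $N$. The letters $c,C$ denote
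positive constants which may change from line to line. In this appendix they
depend only on $q$ and on the indicated parameters.

\begin{lm}\label{lg}
The function $(p,d)\mapsto g_p(d)$ is positive and continuous on the compact set
$\{q/2\le p\le1-q/2,\ -p\le d\le1-p\}$. The function $g_q$ is strictly convex on
$[-q,1-q]$, and its minimum is $g_q(1-2q)=\kappa$. In particular, $\kappa<1$ if
$\eta\ne1/2$.
\end{lm}

\begin{proof}
Taylor's formula gives
\[
g_p(d)=2p(1-p)\int_0^1\frac{1-u}{(p+ud)(1-p-ud)}\,du .
\]
This shows positivity and continuity near $d=0$. Elsewhere continuity follows
from that of $K$. Strict convexity follows from that of $1/\{x(1-x)\}$. The
function $g_{1/2}$ is even, which settles the case $q=1/2$. For $q<1/2$, put
$\ell=\log\{(1-q)/q\}$. At $d=1-2q$ we have $K(q+d,q)=d\ell$ and
$\partial_dK(q+d,q)=2\ell$. Hence $g_q'(d)=0$ and $g_q(d)=\kappa$.
\end{proof}

Put $v_k=k(N-k)/N$ and $D_k(s)=(s-pk)/(\sigma_N\sqrt{v_k})$. Note that
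$1/2\le v_k\le\min\{k,N-k\}\le2v_k$. For feasible $s$, write $t=k/N$,
$d=(s-pk)/k$ and $d'=(s-pk)/(N-k)$. The definition of $g_p$ gives the identity
\[
2\Lambda_k(s)=D_k(s)^2\bigl[(1-t)g_p(d)+t\,g_p(-d')\bigr].\tag{B.1}
\]
Moreover, $|s-pk|\le2v_k$. Consequently,
\[
cD_k(s)^2\le\Lambda_k(s)\le CD_k(s)^2,\quad D_k(s)^2\le Cv_k,\quad
|d|,|d'|\le\frac{|D_k(s)|}{\sqrt{v_k}}.\tag{B.2}
\]
The function $\Lambda_k$ is convex and vanishes at $pk$. All
$s\in[pk,pk+qv_k/2]$ are feasible. By a \emph{block} we mean a set
$I_i=\{k:\ i\le\log\{k/(N-k)\}<i+1\}$, $i\in\mathbb Z$.

\begin{lm}\label{lh}
Let $\lambda\in(0,1)$ and $\delta>0$.

(a) $E_0\exp\{\lambda\Lambda_k(S_k)\}\le C_\lambda$ for all $k$.

(b) $P_0(\max_{k\in I}\Lambda_k(S_k)\ge y)\le C_\lambda e^{-\lambda y}$ for every
block $I$ and all $y$.

(c) For every feasible integer $s$,
\[
P_0(S_k\ge s)\ge c_\delta\exp\bigl[-(1+\delta)\max\{\tilde\Lambda_k(s),0\}\bigr].
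\]
\end{lm}

\begin{proof}
Write $v=v_k$ and $\Lambda=\Lambda_k(s)$. Let $O_1,\dots,O_4$ be the cell counts
$s$, $k-s$, $n-s$, $m-k+s$, and let $E_1,\dots,E_4$ be their values at $s=pk$.
Apply $j!\asymp\sqrt{j+1}\,(j/e)^j$ to
$P_0(S_k=s)=\binom ks\binom{N-k}{n-s}/\binom Nn$. Since
$\prod(E_i+1)\asymp k^2(N-k)^2$, we obtain
\[
P_0(S_k=s)\asymp v^{-1/2}e^{-\Lambda}
\prod_{i=1}^4\Bigl(\frac{E_i+1}{O_i+1}\Bigr)^{1/2}.
\]
Always $O_i\le CE_i$. Further, $\Lambda=\sum\{O_i\log(O_i/E_i)-O_i+E_i\}$ has
nonnegative terms, so $O_i\le E_i/2$ implies $\Lambda\ge cE_i$. Therefore
\[
cv^{-1/2}e^{-\Lambda}\le P_0(S_k=s)\le Cv^{-1/2}(1+\Lambda)^2e^{-\Lambda}.
\tag{B.3}
\]

(a) By (B.2) and (B.3), the expectation is at most
$C_\lambda v^{-1/2}\sum_s\exp\{-c_\lambda(s-pk)^2/v\}$, which is bounded.

(b) Fix $\lambda'\in(\lambda,1)$. Split the block into at most $1+1/\xi$ pieces,
on each of which $\log\{k/(N-k)\}$ varies by at most $\xi$. Let $l$ be the
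smallest element of a piece, and let $k$ belong to this piece. Then
$\omega=l(N-k)/\{k(N-l)\}$ lies in $[e^{-\xi},1]$, and
\[
\Lambda_l(ls/k)=lK(p+d,p)+(N-l)K(p-\omega d',p).
\]
We have $l\ge e^{-\xi}k$, $N-l\ge N-k$ and
$K(p-\omega d',p)=\omega^2K(p-d',p)\,g_p(-\omega d')/g_p(-d')$. By Lemma
\ref{lg}, we can choose $\xi=\xi(\lambda,\lambda',q)$ so small that
$\lambda'\Lambda_l(ls/k)\ge\lambda\Lambda_k(s)$ for all feasible $s$.

Under $P_0$ the sample labels are exchangeable, so $S_k/k$ is a martingale as $k$
decreases. By convexity, $\exp\{\lambda'\Lambda_l(lS_k/k)\}$ is a submartingale
as $k$ decreases to $l$. Doob's inequality and (a) bound the probability for one
piece by $C_{\lambda'}e^{-\lambda y}$. Summing over the pieces gives (b).

(c) The integer $\lceil pk\rceil$ is feasible and
$\Lambda_k(\lceil pk\rceil)\le C$. So we may assume that $s\ge pk$. If
$s+\sqrt v$ is not feasible, then $s-pk\ge qv/2-\sqrt v$. Hence
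$v\le C(1+\Lambda)$, and the single term $P_0(S_k=s)$ suffices by (B.3).

Otherwise $[s,s+\sqrt v]$ contains at least $\sqrt v$ feasible integers, and
(B.3) gives $P_0(S_k\ge s)\ge c\exp\{-\Lambda_k(s+\sqrt v)\}$. Passing from $s$
to $s+\sqrt v$ increases $D_k$ by $1/\sigma_N$. It moves $d$ and $d'$ by at most
$v^{-1/2}$, which is small if $D_k(s)$ is large, by (B.2). By (B.1) and Lemma
\ref{lg}, $\Lambda_k(s+\sqrt v)\le(1+\delta)\Lambda$ once $D_k(s)$ exceeds a
constant depending on $\delta$. For smaller $D_k(s)$ we have
$\Lambda_k(s+\sqrt v)\le C_\delta$.
\end{proof}

We shall use the following \emph{reflection}. Changing the signs of all
observations and interchanging the samples replaces $p$ by $1-p$ and $D_k(S_k)$
by $D_{N-k}(S_{N-k})$.

\section*{Appendix C: Proof of Theorem \ref{md}}

Write $x=x_N$ and $\K=\{k_1,\dots,k_\Delta\}$. The only property of $k_j$ which
we use is $|k_j-N\pi_j|\le1/2$. It implies that the number of blocks which meet
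$\K$ lies between $cH_N$ and $CH_N$. It also implies that the $j$-th term in
(\ref{T}) equals $D_{k_j}(S_{k_j})(1+O(1/v_{k_j}))$. So, by (B.2),
\[
|\T_N-\T_N'|\le C,\qquad\text{where}\quad \T_N'=\max_{k\in\K}D_k(S_k).\tag{C.1}
\]
Replacing $x$ by $x\pm C$ changes neither $h$ nor $r_\pm$. Hence it suffices to
prove (a) for $\T_N'$.

\medskip
\noindent{\bf Step 1. The cheapest single crossing.}
Let $s_k$ be the least integer with $D_k(s_k)>x$. Let $z_N$ be the minimum of
$\Lambda_k(s_k)$ over those $k\in\K$ for which $s_k$ is feasible. We claim that
\[
r_-\le\liminf2z_N/x^2\le\limsup2z_N/x^2\le r_+ .\tag{C.2}
\]
By reflection, assume that $\eta\ge1/2$. Then $p\to q$ and $\epsilon_j=\pi_j$.

Let $k=k_j$ and let $s=s_k$ be feasible. By (B.2), $v_k\ge cx^2$. Hence
$D_k(s)=x+o(1)$ and $td=(1-t)d'=(s-pk)/N=o(1)$. Here and below the error terms
are uniform in $j$. If $k>N/2$, then $d=o(1)$. Since $g_q\ge1$ on $[-q,0]$, (B.1)
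gives $2\Lambda_k(s)/x^2\ge1+o(1)$ in this case. If $k\le N/2$, then $d'=o(1)$.
Also $t\{g_p(d)-1\}=o(1)$, because $\min\{t,d\}=o(1)$. Thus
\[
\frac{2\Lambda_k(s)}{x^2}=g_p(d)+o(1),\qquad
d=\sigma_ND_k(s)\sqrt{\frac{1-t}k}=\frac{\sigma x}{\sqrt{N\pi_j}}+o(1).\tag{C.3}
\]
The last equality uses $x/\sqrt k\le C$ and $tx/\sqrt k\le x/\sqrt N$. A grid
point tending to $1/2$ has feasible $s_k$ and $d,d'=o(1)$. So $z_N$ is well
defined and $\limsup2z_N/x^2\le1$.

For the lower bound in (C.2), consider a subsequence along which $2z_N/x^2$
converges to a limit below 1. (If there is none, we are done, since $r_-\le1$.)
The minimizing $k=k_j$ is then eventually at most $N/2$. We may assume that
$d\to d_0\in[0,1-q]$, so that the limit is $g_q(d_0)$. Along this subsequence put
$x'=\min\{x,(1-q)\sqrt{N\pi_j}/\sigma\}$, and put $x'=x$ elsewhere. By (C.3),
$x'\sim x$, and $r_N(x')\le g_q(d_0)+o(1)$ along the subsequence. Hence
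$g_q(d_0)\ge r_-$.

For the upper bound we may assume that $r_+<1$. Put
$\delta_N=|\eta_N-\eta|^{1/2}+1/x$ and $x'=(1+\delta_N)x$. Let $j$ attain the
minimum in $r_N(x')$, and put $d_*=\sigma x'/\sqrt{N\pi_j}$. Since
$g_q(d_*)\le r_++o(1)$, we have $c\le d_*\le1-q$ for large $N$. Hence
$k=k_j\asymp x^2=o(N)$, and
\[
\frac{s_k-pk}k\le\frac{\sigma_Nx}{\sqrt k}+\frac1k
=d_*\,\frac{1+O(\delta_N^2)}{1+\delta_N}\le1-p
\]
for large $N$, because $1-p=(1-q)(1+O(\delta_N^2))$. So $s_k\le k\le n$, and
$s_k$ is feasible. Now (C.3) gives $2z_N/x^2\le g_q(d_*)+o(1)\le r_++o(1)$.

\medskip
\noindent{\bf Step 2. Upper bound for the probability.}
If $v_k\ge x^3$, then (B.1), (B.2) and the monotonicity of $\Lambda_k$ on
$s\ge pk$ show that $D_k(S_k)>x$ implies $\Lambda_k(S_k)\ge(1+o(1))x^2/2$. The
indices with $v_k<x^3$ lie in at most $C\log x$ blocks. For those of them which
belong to $\K$, $D_k(S_k)>x$ implies $\Lambda_k(S_k)\ge z_N$. By Lemma
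\ref{lh}(b),
\[
P_0(\T_N'>x)\le C_\lambda H_Ne^{-\lambda(1+o(1))x^2/2}
+C_\lambda e^{-\lambda z_N}\log x .
\]
Use (C.2) and the trivial bound 1, and let $\lambda\to1$. It follows that the
limit points in (a) are at least $\min\{(1-h)_+,r_-\}$.

\medskip
\noindent{\bf Step 3. Lower bound for the probability.}
By Lemma \ref{lh}(c) and (C.2), the limit points are at most $r_+$. This settles
the case $h=0$, so let $h>0$. By reflection, assume that $\K\cap[1,N/2]$ meets at
least $cH_N$ blocks. Keep every $\lceil4\log x+2\rceil$-th of these blocks. We
obtain points $l_1<\dots<l_L\le N/2$ of $\K$ such that
\[
l_1\ge x^4,\qquad l_i\ge x^4l_{i-1},\qquad
L=\bigl\lfloor\min\{e^{x^2},cH_N/\log x\}\bigr\rfloor .
\]
Thus $2x^{-2}\log L\to\min\{2,h\}$.

Put $l_0=0$, and let $l=l_{i-1}$ and $k=l_i$. Condition on $S_1,\dots,S_l$, and
suppose that $|D_l(S_l)|\le x^2$ if $l>0$. Then
$|S_l-pl|\le x^2\sqrt l\le\sqrt k$. The increment $S'=S_k-S_l$ is hypergeometric,
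with $k-l$ draws from $N-l$ items and success fraction
$p'=(n-S_l)/(N-l)=p+o(1)$. Its parameter $v'=(k-l)(N-k)/(N-l)$ satisfies
$v'\sim v_k\ge x^4/2$. Moreover,
\[
S_k-pk=S'-p'(k-l)+(S_l-pl)\frac{N-k}{N-l}=S'-p'(k-l)+O(\sqrt{v_k}).
\]
So $D_k(S_k)>x$ holds as soon as the standardized $S'$ exceeds a threshold
$x(1+o(1))$. By Lemma \ref{lh}(c), (B.1) and (B.2), this has conditional
probability at least $\varrho=\exp\{-(1+o(1))x^2/2\}$, uniformly in $i$ and in
the condition.

It follows that all $D_{l_i}(S_{l_i})$, $1\le i\le L$, lie in $[-x^2,x]$ with
probability at most $(1-\varrho)^L$. By Lemma \ref{lh}(a) and (B.2), one of them
is below $-x^2$ with probability at most $CLe^{-cx^4}$. Therefore
\[
P_0(\T_N'>x)\ge1-e^{-L\varrho}-Ce^{x^2-cx^4}.
\]
Here $2x^{-2}\log(L\varrho)\to\min\{2,h\}-1$, and the last term is negligible. So
the limit points are at most $(1-h)_+$, and the probability tends to 1 if $h>1$.
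This proves (a).

\medskip
\noindent{\bf Step 4. Proof of (b).}
For $k\in I_i$ we have $\log[eN^2/\{4k(N-k)\}]\ge c(1+|i|)$. Hence, for
$\lambda\in(1/2,1)$, Lemma \ref{lh}(b) gives
\[
P_0(\B_N>y)\le C_\lambda e^{-\lambda y}\sum_{i\in\mathbb Z}(1+|i|)^{-2\lambda}
\le C_\lambda' e^{-\lambda y}.
\]
For the opposite bound take $k=\lfloor N/2\rfloor$ and the least integer $s$ with
$D_k(s)>(1+\delta)\sqrt{2y_N}$. By (B.1), $\Lambda_k(s)\sim(1+\delta)^2y_N$. So
$S_k\ge s$ implies $\B_N>y_N$ for large $N$. Apply Lemma \ref{lh}(c), and let
$\delta\to0$ and $\lambda\to1$. \hfill$\Box$

\section*{Appendix D: Two lemmas and the proof of Theorem \ref{alt}}

\begin{lm}\label{lc}
Let $F,G$ be any continuous distribution functions. Put $J=\eta_NF+pG$,
$A=(G-F)\circ J^{-1}$ and $\mu_k=\sigma_N\sqrt N\,A(t)/\sqrt{t(1-t)}$, where
$t=k/N$. Then for every block $I$ and $y>0$,
\[
\Pr\Bigl(\max_{k\in I}|D_k(S_k)-\mu_k|>y\Bigr)\le Ce^{-cy^2},
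\]
where $c$ and $C$ depend only on $q$.
\end{lm}

\begin{proof}
Transform the data by $J$. Almost surely this does not change the ranks. The new
distribution functions satisfy $m\tilde F(t)+n\tilde G(t)=Nt$ and
$\tilde G(t)=t+\eta_NA(t)$. Hence $\mu_k=D_k(n\tilde G(k/N))$.

Let $X(t)$ and $Y(t)$ count the transformed observations of each sample in
$[0,t]$. Then $Y(t)=S_{X(t)+Y(t)}$, and $|S_k-S_l|\le|k-l|$. For $t=k/N$ this
gives $|S_k-Y(t)|\le|X(t)+Y(t)-k|$, and so
\[
|S_k-n\tilde G(t)|\le|X(t)-m\tilde F(t)|+2|Y(t)-n\tilde G(t)|.\tag{D.1}
\]

Let $U(t)$ count the points in $[0,t]$ among $\nu$ independent uniform variables.
If $\nu u\le L$ and $0<y\le\sqrt L$, then
\[
\Pr\Bigl(\sup_{t\le u}|U(t)-\nu t|>y\sqrt L\Bigr)\le2e^{-y^2/10}.\tag{D.2}
\]
Indeed, let $w=y\sqrt L\le L$. For $u\le1/2$, apply Doob's inequality to
exponentials of the martingale $(U(t)-\nu t)/(1-t)$. With Bernstein's bound for
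the binomial moment generating function, this gives
$2\exp[-(w/2)^2/\{2(\nu u+w/6)\}]$. For $u>1/2$ we have $\nu\le2L$, and the
Dvoretzky-Kiefer-Wolfowitz inequality (Massart, 1990) gives $2\exp(-2w^2/\nu)$.

Both $m\tilde F(L/N)$ and $n\tilde G(L/N)$ are at most $L$. So (D.1) and (D.2)
yield
\[
\Pr\Bigl(\max_{k\le L}|S_k-n\tilde G(k/N)|>3y\sqrt L\Bigr)\le4e^{-y^2/10}.
\]
This also holds for $y>\sqrt L$, because $S_k$ and $n\tilde G(k/N)$ lie in
$[0,k]$. If $I\subset[1,N/2]$, take $L=\max I$ and note that $v_k\ge cL$ on $I$.
The other blocks follow by reflection.
\end{proof}

Under (\ref{path}), call $k$ \emph{outer} if $\min\{k,N-k\}\le Nb_N^{-4}$, and
\emph{inner} otherwise. From now on the constants may depend on $(F_1,G_1)$.

\begin{lm}\label{lz}
Under (\ref{path}) the following statements hold.

(a) The total variation distance between the laws of $(S_k)_{k\ {\rm outer}}$
under $\Pi_N^N$ and under $P_0$ tends to 0.

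(b) $\max_{k\ {\rm inner},\,k\in\K}D_k(S_k)=b_N(1+o_P(1))$ for every grid.

(c) $\max_{k\ {\rm inner}}\tilde\Lambda_k(S_k)=\frac12b_N^2(1+o_P(1))$. The same
relation holds for a single $\tilde\Lambda_k(S_k)$ if $k/N$ tends to a maximum
point of $A^*$.
\end{lm}

\begin{proof}
(a) Let $L=\lfloor Nb_N^{-4}\rfloor$. If $L=0$ there is nothing to prove. After
transformation by $J_1$, both samples have densities $1+O(\theta_N)$, uniformly
on $[0,1]$. Put $u=b_N^{-3}$, and censor the data by replacing each observation
in $(u,1-u)$ with $1/2$. The $\chi^2$-divergence of one censored observation from
a censored uniform variable is at most $C\theta_N^2u$. So the Kullback-Leibler
divergence for the whole censored sample is at most $CN\theta_N^2u=O(1/b_N)$. By
Pinsker's inequality, the total variation distance tends to 0.

Under the uniform law, each of $[0,u]$ and $[1-u,1]$ contains at least $L$
observations with probability tending to 1, since $Nu\ge b_NL$. On this event the
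outer $S_k$ are functions of the censored data. This proves (a).

(b) We have $\eta_NF_N+pG_N=\phi_N\circ J_1$, where
$\phi_N(t)=t+\theta_N(\eta-\eta_N)\bar A(t)$. The map $\phi_N$ fixes 0 and 1, and
its derivative tends to 1 uniformly. The function $A$ in Lemma \ref{lc} equals
$\theta_N\bar A\circ\phi_N^{-1}$. Hence $\mu_k=b_N\{A^*(k/N)/a+o(1)\}$ uniformly
in $k$. The inner indices lie in $O(\log b_N)$ blocks. So Lemma \ref{lc} gives
\[
\max_{k\ {\rm inner}}\bigl|D_k(S_k)/b_N-A^*(k/N)/a\bigr|=o_P(1).\tag{D.3}
\]
Together with (\ref{mesh}), this proves (b).

(c) Fix a small $\delta>0$. For $k/N\in[\delta,1-\delta]$, (D.3) gives
$D_k(S_k)=o_P(\sqrt N)$ uniformly. So, by (B.1) and (B.2),
$2\Lambda_k(S_k)=D_k(S_k)^2(1+o_P(1))$ uniformly in these $k$. For the remaining
inner $k$, (B.2) and (D.3) give
\[
\Lambda_k(S_k)\le Cb_N^2\Bigl\{\sup_{t\notin[\delta,1-\delta]}A^*(t)^2
+o_P(1)\Bigr\}.
\]
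The supremum tends to 0 with $\delta$. Now (c) follows from (D.3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{alt}.}
(a) By Theorem \ref{md}(a), $P_0(\T_N>(1+\delta)b_N)\to0$ for every $\delta>0$.
By Lemma \ref{lz}(a), the maximum over the outer indices obeys the same bound
under $\Pi_N^N$. Lemma \ref{lz}(b) and (C.1) handle the inner indices.

(b) By Theorem \ref{md}(b) and Lemma \ref{lz}(a), the outer part of $\B_N$ is
below $b_N^2/4$ with probability tending to 1. The correction subtracted in
(\ref{B}) is nonnegative, and it is bounded near a maximum point of $A^*$. So
Lemma \ref{lz}(c) gives the claim.

(c) We use only the fact that the transformed observations have densities on
$[0,1]$ with values in $[1/C,C]$. Let $\mathbb E$ be the event that $[0,1/N]$
contains exactly one observation, which is a $Y$, and $[1-1/N,1]$ contains
exactly one, which is an $X$. For large $N$,
\[
\Pi_N^N(\mathbb E)\ge mn(CN)^{-2}(1-2C/N)^N\ge c .
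\]
On $\mathbb E$, exchange the values of these two observations. This map is
injective and preserves Lebesgue measure. It multiplies the joint density by at
least $C^{-4}$. It lowers every $S_k$, $1\le k<N$, by 1, so it strictly lowers
any statistic $W$ of Kolmogorov-Smirnov type. Hence, for every $w$,
\[
\Pi_N^N(W\ne w)\ge\max\bigl\{\Pi_N^N(\mathbb E,W\ne w),\
C^{-4}\Pi_N^N(\mathbb E,W=w)\bigr\}\ge2c_1
\]
for some $c_1>0$. Let $u_N$ be the least number with $\Pi_N^N(W\le u_N)\ge c_1$.
No atom of $W$ has mass above $1-2c_1$, so $\Pi_N^N(W>u_N)\in[c_1,1-c_1]$. Every
ordering of the sample labels has positive $P_0$-probability. Therefore $u_N$ is
also an atom under $P_0$, and it is the critical value at the level
$\alpha_N=P_0(W>u_N)\in(0,1)$. \hfill$\Box$

\section*{Appendix E: Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Apply Theorem \ref{reduction} with $c_\V=2$, $\beta_N=\theta_N\max\bar A$ and
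$R_N=N$. For any test and any $\{\alpha_N\}\in\Ls$, it gives
\[
\frac{M(N)}N=e_0\,\frac{2\log(1/\alpha_N)}{b_N^2}\,(1+o(1))+o(1).\tag{E.1}
\]

\noindent{\bf Proof of Theorem \ref{main}.}
Let $h\le1$. Take any levels $\alpha_N$ at which the power of $\T_N$ stays away
from 0 and 1, and let $u_N$ be the critical values. By Theorem \ref{alt}(a),
$u_N\sim b_N$. By the definition of a critical value,
\[
P_0(\T_N>u_N)\le\alpha_N<P_0(\T_N>u_N-1).\tag{E.2}
\]
So Theorem \ref{md}(a) places all limit points of $2b_N^{-2}\log(1/\alpha_N)$
between $\min\{1-h,r_-\}$ and $\min\{1-h,r_+\}$. With (E.1), this proves (b) and
the bounds in (a). If $h<1$, it also shows that $\log(1/\alpha_N)\asymp b_N^2$.
Then $\alpha_N\to0$ and $\log\alpha_N=o(N)$, so the levels supplied by Theorem
\ref{alt}(c) belong to $\Ls$.

Now let $h>1$, and choose $\delta>0$ with $(1+\delta)^2<h$. By Theorem
\ref{md}(a), $P_0(\T_N>(1+\delta)b_N)\to1$. Hence the critical values satisfy
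$u_N\ge(1+\delta)b_N$ for large $N$. By Lemma \ref{lz}(b) and (C.1), an inner
index causes rejection with probability $o(1)$. By Lemma \ref{lz}(a), an outer
index causes rejection with probability at most $\alpha_N+o(1)$. This proves (c).
\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
If $\eta=1/2$, then $r_-=r_+=\kappa=1$. So let $\eta\ne1/2$ when computing
$r_\pm$. For $x_N'\sim b_N$, put $d_j=\sigma x_N'/\sqrt{N\epsilon_j}$. Then
$\min d_j\to0$ and $\max d_j\sim\sigma^2a\theta_N/\sqrt{\varepsilon_N}$.

Under (\ref{iff}), $h=0$ and $\max d_j\to0$, so $r_\pm=1$. In case (b), the
spacings of the grid are $o(\theta_N^2)$, so the $d_j$ become dense in
$[0,\infty)$. In case (c) they become dense in $[0,\rho]$, and $\max d_j\to\rho$.
Lemma \ref{lg} gives the stated values of $r$.

It remains to prove necessity in (a). If the first condition in (\ref{iff})
fails, then $h>0$ along a subsequence. If the second fails, then $\eta\ne1/2$ and
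$\theta_N^2/\varepsilon_N\ge c$ along a subsequence, on which we may assume that
$h$ exists. For a regular grid, neighboring $\epsilon_j$ have ratio at most 2.
So, for a small fixed $d_0\in(0,1-2q)$ and large $N$ in the subsequence, some
$d_j$ lies in $[d_0/2,d_0]$. Hence $r_+\le g_q(d_0/2)<1$ along it. In both cases
Theorem \ref{main}, applied along the subsequence, shows that $\Ls$ is empty or
$\liminf M(N)/N<e_0$. \hfill$\Box$

\section*{Appendix F: Proof of Theorem \ref{opt}}

(a) By (E.1), it suffices to show that $\limsup2b_N^{-2}\log(1/\alpha_N)\le1$.
Suppose that $\log(1/\alpha_N)\ge(1+\delta)^3b_N^2/2$ along a subsequence, for
some $\delta>0$. Let $s$ be a feasible integer such that $\psi_{kN}(s)$ exceeds
the critical value. Then $\{S_k\ge s\}$ is contained in the rejection region, so
$P_0(S_k\ge s)\le\alpha_N$. By Lemma \ref{lh}(c),
$\tilde\Lambda_k(s)\ge(1+\delta)b_N^2/2$ for large $N$, uniformly in $k$ and $s$.

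By Lemma \ref{lz}(c), an inner index therefore causes rejection with probability
$o(1)$. By Lemma \ref{lz}(a), an outer index does so with probability at most
$\alpha_N+o(1)$. The power tends to 0 along the subsequence, which contradicts
$\{\alpha_N\}\in\Ls$.

(b) Take any levels at which the power of $\B_N$ stays away from 0 and 1. They
exist by Theorem \ref{alt}(c). By Theorem \ref{alt}(b), the critical values
satisfy $u_N\sim b_N^2/2$. Theorem \ref{md}(b) and (E.2), written for $\B_N$,
give $\log(1/\alpha_N)\sim b_N^2/2$. So these levels belong to $\Ls$, and (E.1)
yields $M(N)/N\to e_0$. \hfill$\Box$

\section*{Appendix G: Proof of Theorem \ref{general}}

Now put $b_N=\sigma a_N\sqrt N$. The function $A=(G_N-F_N)\circ J_N^{-1}$
vanishes at 0 and 1 and has Lipschitz constant at most $2/q$. So the derivative
of $A(t)/\sqrt{t(1-t)}$ is bounded in absolute value by $C/\sqrt{t(1-t)}$, and
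this function varies by $O(N^{-1/2})$ on intervals of length $O(1/N)$. Since the
grid is untrimmed, $\max_{k\in\K}\mu_k=\sigma_Na_N\sqrt N+O(1)$. Summing the
bound of Lemma \ref{lc} over all $O(\log N)$ blocks gives
\[
\max_{1\le k<N}|D_k(S_k)-\mu_k|=O_P(\sqrt{\log\log N})=o_P(b_N).
\]
Thus $\T_N/b_N\to1$ in probability, by (C.1).

For $x_N\sim b_N$, Theorem \ref{md}(a) applies with $h=0$. It applies with
$r_\pm=\kappa$, because the mesh is $o(b_N^2/N)$ and so the numbers
$\sigma x_N/\sqrt{N\epsilon_j}$ become dense in $[0,\infty)$. By (E.2), any
levels with non-degenerate power satisfy $\log(1/\alpha_N)\sim\kappa b_N^2/2$.

Apply Theorem \ref{reduction} with $R_N=M_N^*$. This is allowed, since
$M_N^*\beta_N^2\to\infty$ and $\beta_N\le a_N/2\to0$. We obtain
\[
M(N)\sim\frac{\log(1/\alpha_N)}{2\sigma^2\beta_N^2}
\sim\frac{\kappa Na_N^2}{4\beta_N^2}.
\]
If $dG_N/dF_N$ is bounded away from 0 and $\infty$, then so are the densities of
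the data transformed by $J_N$. The proof of Theorem \ref{alt}(c) then supplies
levels with non-degenerate power, and by the above they belong to $\Ls$.

Each two-sided statistic is the maximum of the one-sided statistic and its
counterpart with the samples interchanged. Its null tail lies between the larger
of the two one-sided tails and their sum. Since $\kappa(\eta)=\kappa(1-\eta)$,
the logarithmic tail asymptotics are unchanged. The above estimates under the
alternatives are already two-sided.

Only the bound on the atoms needs a change. Let $\mathbb E$ be the event that
$[0,1/N]$ contains exactly two observations, both $Y$'s, and $[1-1/N,1]$ contains
exactly two, both $X$'s. As before, $\Pi_N^N(\mathbb E)\ge c$. Exchange first the
smallest and the largest observations, and then also the second smallest and the
second largest. This gives three configurations with comparable densities, along
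which every $S_k$ with $2\le k\le N-2$ strictly decreases. The terms with $k=1$
and $k=N-1$ are bounded by a constant $C$. So, for $w>C$, each one-sided
statistic equals $w$ in at most one of the three configurations. Hence the
two-sided statistic differs from $w$ in at least one of them, and its atoms above
$C$ have mass at most $1-c'$ for some $c'>0$. The remaining atoms have total mass
$o(1)$, since the statistic tends to infinity in probability. The rest of the
argument is unchanged. \hfill$\Box$

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Berk, R. H. and Jones, D. H. (1979). Goodness-of-fit test statistics that
dominate the Kolmogorov statistics. {\it Z. Wahrsch. Verw. Gebiete} {\bf 47},
47--59.

Borovkov, A. A. and Sycheva, N. M. (1968). On some asymptotically optimal
non-parametric criteria. {\it Teor. Veroyatnost. i Primenen.} {\bf 13}, 385--417.

Canner, P. L. (1975). A simulation study of one- and two-sample
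Kolmogorov-Smirnov statistics with a particular weight function.
{\it J. Amer. Statist. Assoc.} {\bf 70}, 209--211.

\'Cmiel, B., Inglot, T. and Ledwina, T. (2020). Intermediate efficiency of some
weighted goodness-of-fit statistics. {\it J. Nonparametr. Stat.} {\bf 32},
667--703.

Darling, D. A. and Erd\H{o}s, P. (1956). A limit theorem for the maximum of
normalized sums of independent random variables. {\it Duke Math. J.} {\bf 23},
143--155.

D\"umbgen, L. and Wellner, J. A. (2023). A new approach to tests and confidence
bands for distribution functions. {\it Ann. Statist.} {\bf 51}, 260--289.

Finner, H. and Gontscharuk, V. (2018). Two-sample Kolmogorov-Smirnov-type tests
revisited: old and new tests in terms of local levels. {\it Ann. Statist.}
{\bf 46}, 3014--3037.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random
variables. {\it J. Amer. Statist. Assoc.} {\bf 58}, 13--30.

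Inglot, T. (2019). Intermediate efficiency of tests under heavy-tailed
alternatives. arXiv:1902.06622.

Inglot, T., Ledwina, T. and \'Cmiel, B. (2019). Intermediate efficiency in
nonparametric testing problems with an application to some weighted statistics.
{\it ESAIM Probab. Stat.} {\bf 23}, 697--738. arXiv:1806.02020.

Kabluchko, Z. and Wang, Y. (2014). Limiting distribution for the maximal
standardized increment of a random walk. {\it Stochastic Process. Appl.}
{\bf 124}, 2824--2867.

Kallenberg, W. C. M. (1983). Intermediate efficiency, theory and examples.
{\it Ann. Statist.} {\bf 11}, 170--182.

Kearns, M. and Saul, L. (1998). Large deviation methods for approximate
probabilistic inference. {\it Proc. 14th Conference on Uncertainty in Artificial
Intelligence}, 311--319.

Ledwina, T. (2026). On weighted Kolmogorov-Smirnov-type tests for the two-sample
problem. arXiv:2612.05321.

Ledwina, T. and Wy{\l}upek, G. (2012). Nonparametric tests for stochastic
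ordering. {\it TEST} {\bf 21}, 730--756.

Lockhart, R. A. (1991). Overweight tails are inefficient. {\it Ann. Statist.}
{\bf 19}, 2254--2258.

Massart, P. (1990). The tight constant in the Dvoretzky-Kiefer-Wolfowitz
inequality. {\it Ann. Probab.} {\bf 18}, 1269--1283.
\par\endgroup

\end{document}
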